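\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\title{Stable co-Higgs bundles on $\PP^1$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rayan determined which vector bundles on $\PP^1$ carry a semistable co-Higgs field, and showed that the generic field on such a bundle has no invariant subbundle. We give a short elementary proof. It uses an explicit polynomial, obtained by interpolation, that vanishes whenever there is an invariant subbundle. No irreducibility argument or openness theorem is needed. We also obtain Rayan's description of the rank-2, odd-degree moduli space from a single change of variable.
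\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle on the complex projective line, whose tangent bundle is $\CO(2)$. A map $\phi:E\to E\otimes\CO(2)$, called the \emph{Higgs field}, makes $E$ into a \emph{co-Higgs bundle}. Rayan \cite{R13} proved two structural results about these objects. His Theorem~6.1 says that $E$ has a semistable field exactly when consecutive degrees in its splitting differ by at most $2$, and that the generic field then has no invariant subbundle. His \S7 uses this to identify the trace-free moduli space in rank $2$ and odd degree with a universal elliptic curve. This note reproves both results in full.

The substantial part of the first result is the assertion about generic fields. In \cite{R13}, one computes the characteristic polynomial of a cyclic field, checks that it is irreducible, and deduces that the field has no invariant subbundle. One then appeals to the openness of irreducibility, a fact from elimination theory (see \cite{Noe}) that is not proved there. The later treatments in \cite[\S7]{BR} and \cite[Proposition~2.1]{R26} also use cyclic fields with integral spectral curves. The version for principal bundles in \cite{BGHR} reaches the generic field through openness of stability, which by itself does not exclude invariant subbundles.

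We keep Rayan's cyclic field $\phi_0$, but use only the identity $\phi_0^r=z$, where $r=\rk E$. The determinant of $\phi_0$ on an invariant subbundle of rank $k$ would be a polynomial $g$ with $g^r=z^k$, which is impossible for $0<k<r$. For an arbitrary field, interpolation leaves only finitely many candidates for this determinant. A product over the candidates gives a polynomial condition on the field, and so proves existence and genericity together. The only algebra required is Lagrange interpolation and the fundamental theorem on symmetric polynomials. The idea of listing candidates by interpolation is borrowed from Kronecker's method of factoring polynomials, and the product is a resolvent of the classical kind.

For the second result, the map to the universal curve and the representative fields are those of \cite[\S7]{R13}, of which Hitchin gives a short account in \cite{H}. The result is also a special case of the blow-up description in \cite[Theorem~9.6]{R26}. We replace one matrix entry by the determinant, as is customary with the Jacobi--Mumford coordinates on hyperelliptic Jacobians \cite[Chapter~IIIa]{Mum}. The isomorphism classes can then be read off directly, without square roots or a separate treatment of branch points. We also check that the resulting bijection is an isomorphism of varieties.

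\begin{note}
We write $H_n=H^0(\PP^1;\CO(n))$ and fix an affine coordinate $z$. The usual trivializations over $\CC=\PP^1-\{\infty\}$ identify $H_n$ with the polynomials in $z$ of degree at most $n$. In particular, $H_n=0$ for $n<0$.
\end{note}

\section{Stability and moduli}

A subbundle $U\subset E$ is \emph{invariant} if $\phi(U)\subseteq U\otimes\CO(2)$. The \emph{slope} of a nonzero bundle is $\mu(U)=\deg U/\rk U$.

\begin{definition}
The field $\phi$ is \emph{stable} if $\mu(U)<\mu(E)$ for all invariant subbundles $U\neq0,E$. It is \emph{semistable} if the same holds with $\leq$.
\end{definition}

Two fields on $E$ define isomorphic co-Higgs bundles when they are conjugate under an automorphism of $E$. The next two facts are needed only in \S\ref{SecOdd}. In them, $T$ is a scheme of finite type over $\CC$.

\begin{itemize}
\item[(a)] Semistable co-Higgs bundles of rank $r$ and degree $d$ have a coarse moduli space $\CM(r,d)$ \cite{Nit}. Thus a family over $T$ induces a morphism $T\to\CM(r,d)$, and any natural assignment of morphisms $T\to Y$ to families factors through a unique morphism $\CM(r,d)\to Y$. When $r$ and $d$ are coprime, the closed points of $\CM(r,d)$ are the isomorphism classes.
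\item[(b)] Let $\mathcal F$ be a vector bundle on $\PP^1\times T$, and let $t\in T$ be a closed point with $H^1(\PP^1;\mathcal F_t)=0$. Then every section of $\mathcal F_t$ extends to $\PP^1\times T'$ for some neighbourhood $T'$ of $t$. This is cohomology and base change \cite[Theorem~III.12.11]{Har}.
\end{itemize}

We denote by $\CM_0(r,d)\subset\CM(r,d)$ the subvariety on which the field is trace-free.

\section{Splitting types}

Every bundle on $\PP^1$ is a sum of line bundles $\CO(m_i)$, by the Birkhoff--Grothendieck theorem. The vector space $V=H^0(\PP^1;\End E\otimes\CO(2))$ of Higgs fields therefore consists of the polynomial matrices $\phi(z)$ with
\begin{equation}\label{Entries}
\phi_{ij}\in H_{m_i-m_j+2}.
\end{equation}

\begin{theorem}[Rayan]\label{Split}
Let $E=\CO(m_1)\oplus\cdots\oplus\CO(m_r)$, with $r>1$ and $m_1\geq\cdots\geq m_r$. There is a semistable Higgs field on $E$ if and only if
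\begin{equation}\label{Gap}
m_i\leq m_{i+1}+2\qquad(1\leq i<r).
\end{equation}
In that case, all fields in a nonempty Zariski open subset of $V$ have no invariant subbundle other than $0$ and $E$, and so are stable.
\end{theorem}

\begin{proof}
Suppose that $m_k>m_{k+1}+2$. By \eqref{Entries}, $\phi_{ij}=0$ for $j\leq k<i$, so the sum $U$ of the first $k$ summands is invariant under every field. Since $\mu(U)\geq m_k>m_{k+1}\geq\mu(E/U)$, we have $\mu(U)>\mu(E)$, and no field is semistable.

Now assume \eqref{Gap}, and fix $0<k<r$. For $\phi\in V$, put $A(z)=\wedge^k\phi(z)$. Let $\lambda=(\lambda_0,\dots,\lambda_{2k})$ run over all ways of choosing an eigenvalue $\lambda_j$ of each $A(j)$, the eigenvalues being listed with algebraic multiplicity. Let $g_\lambda\in H_{2k}$ be the polynomial with $g_\lambda(j)=\lambda_j$ for $j=0,\dots,2k$; it depends linearly on $\lambda$. Set
\[
D_k(\phi)=\prod_\lambda\det\bigl(g_\lambda(z)I-A(z)\bigr)\in\CC[z].
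\]
For each $j$, this expression is symmetric in the eigenvalues of $A(j)$, whose elementary symmetric functions are polynomials in $\phi$. Hence the coefficients of $D_k$ are polynomial functions on $V$.

If $\phi$ has an invariant subbundle $U$ of rank $k$, then $D_k(\phi)=0$. Indeed, $g=\det(\phi|_U)$ is a section of $\CO(2k)$, and for every $z\in\CC$ the number $g(z)$ is the eigenvalue of $A(z)$ on the line $\wedge^kU_z$. So $g$ is one of the $g_\lambda$, and the corresponding factor is zero.

On the other hand, \eqref{Entries} and \eqref{Gap} allow the field $\phi_0$ that acts on the standard basis by
\[
e_1\mapsto e_2\mapsto\cdots\mapsto e_r\mapsto ze_1.
\]
Here $\phi_0(z)^r=zI$, and so $A(z)^r=z^kI$. If a factor of $D_k(\phi_0)$ were zero, then $g_\lambda(z)$ would be an eigenvalue of $A(z)$ for every $z$, giving $g_\lambda^r=z^k$. This is impossible, because $r$ does not divide $k$.

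Thus the Zariski open set $\{\phi\in V: D_k(\phi)\neq0\text{ for }0<k<r\}$ contains $\phi_0$, and none of its members has an invariant subbundle other than $0$ and $E$.
\end{proof}

\begin{remark}
The first paragraph of the proof is the argument of \cite{R13} with its induction removed, as in \cite[Theorem~4.1]{BGHR} and \cite[Proposition~2.1]{R26}. The whole proof applies to fields with values in $\CO(t)$, for any $t\geq1$, on replacing $2$ by $t$ and $2k$ by $tk$.
\end{remark}

In rank $2$ and degree $-1$, the difference $m_1-m_2$ is odd, so Theorem~\ref{Split} leaves only the bundle $\CO\oplus\CO(-1)$. Every other odd degree reduces to this one by tensoring with a line bundle.

\section{Rank two and odd degree}\label{SecOdd}

Let $\pi:M\to\PP^1$ be the total space of $\CO(2)$, and let
\[
\CS=\{(y,\rho)\in M\times H_4\;:\;y^2=\rho(\pi(y))\}.
\]
Over either standard chart of $\PP^1$, the equation can be solved for the constant coefficient of $\rho$. So $\CS$ is a smooth variety covered by two copies of $\CC^6$. Its fibre over a section $\rho$ with four distinct zeros is the double cover of $\PP^1$ branched at those zeros, a curve of genus $1$.

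\begin{theorem}[Rayan]
There is an isomorphism $\CM_0(2,-1)\cong\CS$ under which the Hitchin map $\phi\mapsto-\det\phi$ becomes the projection to $H_4$.
\end{theorem}

\begin{proof}
The underlying bundle is $E=\CO\oplus\CO(-1)$. Its trace-free fields, and its automorphisms up to scalars, are
\[
\phi=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad
\psi=\begin{pmatrix}1&e\\0&s\end{pmatrix},
\]
with $a\in H_2$, $b\in H_3$, $c,e\in H_1$ and $s\in\CC^*$. A line subbundle of degree at least $\mu(E)=-1/2$ maps to zero in $\CO(-1)$, and so equals $\CO$. Hence stability and semistability are both equivalent to $c\neq0$.

We may therefore replace $b$ by $\rho=-\det\phi=a^2+bc$. A stable field is then a triple $(c,a,\rho)\in H_1\times H_2\times H_4$ in which $c$ is nonzero and divides $\rho-a^2$. As $\psi$ fixes the first basis vector, conjugation by $\psi$ multiplies the first column of $\phi$ by $\psi$, and so acts by
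\begin{equation}\label{Action}
(c,a,\rho)\longmapsto(sc,\;a+ec,\;\rho).
\end{equation}
An orbit thus consists of the data of $c$ up to scale, $a$ modulo $cH_1$, and $\rho$. The first is a point $x\in\PP^1$, the zero of $c$. The second is a point $y=a(x)$ of $H_2/cH_1\cong\pi^{-1}(x)$. The divisibility condition says that $y^2=\rho(x)$. So $q(\phi)=(a(x),-\det\phi)$ induces a bijection $\bar q:\CM_0(2,-1)\to\CS$.

It remains to see that $\bar q$ and its inverse are morphisms. On the chart $x\neq\infty$, the inverse is induced by the family
\[
\begin{pmatrix}y&\dfrac{\rho(z)-\rho(x)}{z-x}\\[2ex]z-x&-y\end{pmatrix},
\]
whose entries are polynomial in $z,x,y,\rho$. The same formula in the coordinate $1/z$ serves on the other chart. By (a), $\bar q^{\,-1}$ is a morphism.

In the other direction, take a family $(\mathcal E,\Phi)$ of semistable co-Higgs bundles of rank $2$ and degree $-1$ over $T$. Since $H^1(\PP^1;\End E)=0$, fact (b) extends an isomorphism $E\to\mathcal E_t$ to a homomorphism over a neighbourhood of $t$. It is invertible over a smaller neighbourhood, because $\PP^1$ is complete. Now $q$ is regular in $(a,b,c)$, so applying it to the trace-free part of $\Phi$ gives local morphisms from $T$ to $\CS$. They do not depend on the chosen isomorphisms, as \eqref{Action} holds with coefficients in $\CO_T$. They therefore glue, naturally in $T$, and (a) gives a morphism $\CM(2,-1)\to\CS$ that restricts to $\bar q$.
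\end{proof}

\end{document}
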